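# Zariski geometries of finite order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eight Cartesian powers suffice to recognize an algebraic curve. A very ample strongly minimal set whose first eight powers carry definable Noetherian topologies satisfying the dimension theorem is a smooth curve over an algebraically closed field. Without very ampleness, the same hypothesis gives Zilber's trichotomy.

## 1. Introduction

Theorems that produce coordinates from geometric axioms usually need only a bounded amount of room. A projective geometry of dimension three already comes from a division ring. The characterization of algebraic curves by Hrushovski and Zilber [HZ1, HZ2] asks for more. Its data are a set $X$ and a topology on every power $X^n$, and its main axiom, the dimension theorem, is imposed on all these powers. The proof draws on them freely. To follow a finite set through a specialization, for instance, one needs as many coordinates as the set has points.

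We show that eight powers are enough. We start from a strongly minimal set, whose definable sets have a dimension theory but no topology. A *geometry of order $N$* on it consists of topologies on $X,\dots,X^N$ which satisfy the axioms of Hrushovski and Zilber and in which closure is definable. The definitions are in §2.

**Theorem 1.** *Let $X$ be a very ample strongly minimal set with a geometry of order $N$, where $8\le N\le\infty$. Then there are an algebraically closed field $F$, a smooth curve $C$ over $F$, and a bijection $X\to C(F)$ with the following properties. For every $n$, the definable subsets of $X^n$ correspond exactly to the constructible subsets of $C^n$. For $n\le N-4$, the map $X^n\to C(F)^n$ is a homeomorphism.*

The case $N=\infty$ is the theorem of Hrushovski and Zilber, which we use and do not reprove. Our work consists in constructing the missing topologies and proving the dimension theorem for them. The bound does not depend on the language, on the characteristic, or on the family of curves that witnesses very ampleness.

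We know of no earlier result of this kind. The closest work is that of Castle and Hasson [CH], who formulated very ampleness without topology; we use their definition. The reconstruction theorems of [KLOS] and [CO] need only one topological space, but that space is assumed to come from a variety.

Two questions remain open. We have not found the least order that forces algebraicity; §3 shows that it exceeds $2$. Also, strong minimality and the definability of closure involve arbitrarily many parameters, and we have not removed these hypotheses.

## 2. Geometries of finite order

"Definable" means definable with parameters, and $\dim$ is Morley rank.

**Definition 1.** Let $X$ be a strongly minimal structure. A *geometry of order $N$* on $X$ is a Noetherian topology on $X^n$ for each finite $n\le N$, such that the following hold in these powers.

- **(A0)** $X$ is irreducible and the diagonals $x_i=x_j$ are closed. Every map $X^n\to X^m$ whose coordinates are projections or constants is continuous.
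- **(A1)** Closed sets are definable, and $\dim(\operatorname{cl}S\setminus S)<\dim S$ for every nonempty definable $S$.
- **(A2)** The closures of the members of a definable family form a definable family.
- **(A3)** (Dimension theorem.) If $U$ is closed and irreducible and $\Delta$ is a diagonal, every component of $U\cap\Delta$ has dimension at least $\dim U-1$.

A *hyperplane* is a set $x_i=x_j$ or $x_i=c$. For $n<N$, applying (A3) to $U\times\{c\}$ gives the dimension theorem in $X^n$ for all hyperplanes.

We reserve the term *Zariski geometry* for the structures satisfying (Z0)–(Z3) of [HZ1]. Each of them is a geometry of order $\infty$. Indeed, by [HZ2, §2] its constructible sets form a strongly minimal structure in which Morley rank is the Noetherian dimension, so only (A2) needs checking.

Let $S\subseteq T\times X^n$ be constructible. By Noetherian induction we may take $T$ irreducible, of dimension $k$, and replace it by any dense open subset. So assume that a projection $T\to X^k$ has finite fibers and that every component $U$ of $\operatorname{cl}S$ dominates $T$. Cutting by $k$ hyperplanes shows that the components of $U_t$ have dimension at least $\dim U-k$. After shrinking $T$, the sets $(U\setminus S)_t$ have smaller dimension. Hence $\operatorname{cl}(S_t)=(\operatorname{cl}S)_t$.

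**Definition 2** ([CH]). $X$ is *very ample* if there is a definable family $(C_t)_{t\in T}$ of one-dimensional subsets of $X^2$ such that $\dim\{t:p,p'\in C_t\}\le\dim T-2$ whenever $p\ne p'$.

For Zariski geometries this is equivalent to the original notion [CH, §4]. We use the main theorem of [HZ2] in the resulting form.

**Fact** ([HZ2], [CH, §4]). *A very ample Zariski geometry is isomorphic, as a Zariski geometry, to a smooth curve over an algebraically closed field.*

The other two theorems of [HZ1] also have versions of order eight.

**Theorem 2.** *Let $X$ have a geometry of order $8$, and suppose that $X$ is not locally modular. Then there is a finite-to-one map from a cofinite subset of $X$ onto a smooth curve $C$ over an algebraically closed field, such that a subset of $C^n$ is constructible if and only if its preimage is definable. In particular, $X$ interprets an algebraically closed field.*

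**Theorem 3.** *If a strongly minimal expansion of an algebraically closed field has a geometry of order $8$, then its definable sets are the constructible sets.*

The method is generic projection, as in the theory of Chow forms. A family of plane curves provides a finite-valued operation that contracts two coordinates to one. In §5 we show, inside $X^8$, that a generic contraction neither creates nor destroys limit points of curves. In §6 we take this as the definition of a limit point in higher powers. In §7 we pass from curves and surfaces to sets of any dimension and obtain a Zariski geometry on a cofinite set. The remaining points are treated in §8. The language of specializations is that of [HZ2] and [Z].

## 3. Strongly minimal sets

By Theorems 2 and 3, Hrushovski's new strongly minimal set [Hr1] and his fusions of fields [Hr2] have no geometry of order $8$. The fusions do have one of order $2$, as does any strongly minimal set in a countable language with the definable multiplicity property.

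To see this, list the 0-definable families of strongly minimal plane curves, beginning with the horizontal lines, the vertical lines and the diagonal. Given a strongly minimal curve $C$, take the first family with members almost equal to $C$. Let $C'$ consist of the points lying on a subfamily of full dimension of those members. Let $\hat C=C'\cup((C^{\mathrm{op}})')^{\mathrm{op}}$, where op is transposition. Declare closed $X^2$ and the finite unions of points and of sets $\hat C$. Then (A2) follows from definable multiplicity and compactness, and the other axioms are immediate.

**Conventions.** We work in a universal domain $X^*$, with imaginaries, and name all elements of $X$. A definable set and its extension to $X^*$ have the same name. We write $\langle A\rangle$ for the algebraic closure of $X\cup A$, and call small sets of this form *bases*. Types over bases are stationary. Equality of types over $B$ is written $\equiv_B$. A tuple is *generic over $A$* if its coordinates are independent over $\langle A\rangle$. For canonical bases and local modularity see [Pi].

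A *pointed curve* is a pair $(e,p)$, where $p\in X^2$, the type $\operatorname{tp}(p/e)$ is stationary of dimension $1$, $e$ is its canonical base, and $\dim e\ge2$. Then $p$ is generic, $e\notin\langle p\rangle$, and neither coordinate of $p$ lies in $\langle e\rangle$. Put
$$K(e,p)=\{p'\in\langle p\rangle: p'\equiv_e p\}.$$
Pointed curves exist if and only if $X$ is not locally modular. By [CH, §3], $X$ is very ample if and only if some pointed curve has $K(e,p)=\{p\}$. The next lemma is close to arguments given there.

**Lemma 1.** *$K(e,p)$ is finite. It contains every $p'\equiv_e p$ that is independent from $e$ over $p$.*

*Proof.* Given such a $p'$, let $e'$ be an independent conjugate of $e$ over $\langle pp'\rangle$. Then $e'\ne e$ and $p'$ lies on both curves, so $p'\in\langle ee'\rangle$. As $ee'$ is independent from $p'$ over $p$, we get $p'\in\langle p\rangle$. Likewise, if $e'\neq e$ is a conjugate over $\langle p\rangle$, then $K(e,p)$ lies in the finite intersection of the two curves. ∎

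The following auxiliary step is needed only for Theorem 2.

**Lemma 2.** *If $X$ is not locally modular, there is a definable equivalence relation $E$ with finite classes on a cofinite set $X'$ such that $X'/E$ is very ample.*

*Proof.* Choose a pointed curve $(e,p)$, with $p=(x,y)$, for which the set $K_1(e,p)$ of first coordinates of $K(e,p)$ is as small as possible. We make two constructions.

(i) Let $(e',p')$, with $p'=(x,y')$, be an independent conjugate of $(e,p)$ over $x$. As $X$ is nontrivial, there is $w$ such that each of $y,y',w$ is algebraic over the other two. Put $q=(x,w)$.

(ii) Let $(e',p')$, with $p'=(x',y)$, be an independent conjugate of $(e,p)$ over $y$. Put $q=(x,x')$.

In both cases $e$ and $e'$ are independent. The base $D=\langle pp'\rangle$ equals $\langle qy\rangle$ and has dimension $1$ over $ee'$. Also $y\in\langle eq\rangle\cap\langle e'q\rangle$. Let $f$ be the canonical base of $\operatorname{stp}(q/ee')$. Then $\dim(p/fe')=1$, so $e\in\langle fe'\rangle$ and $\dim f\ge2$. Thus $(f,q)$ is a pointed curve.

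Let $q^*\in K(f,q)$. It is interalgebraic with $q$, hence conjugate to $q$ over $\langle ee'\rangle$. Let $p^*,p'^*,y^*$ be corresponding conjugates of $p,p',y$. Since $e$ and $e'$ are independent over $D$,
$$y^*\in\langle eD\rangle\cap\langle e'D\rangle=D.$$
So $p^*,p'^*\in D$, and Lemma 1 gives $p^*\in K(e,p)$ and $p'^*\in K(e',p')$.

In case (i) this says that $K_1(f,q)\subseteq K_1(e,p)\cap K_1(e',p')$. By minimality $K_1(e,p)=K_1(e',p')$. Any two conjugates over $x$ are independent from a third, so this finite set depends only on $x$; call it $[x]$. If $p^*=(x^*,y^*)\in K(e,p)$, then $K(e,p^*)=K(e,p)$, so $[x^*]=[x]$. By compactness, the sets $[x]$ are the generic classes of a relation $E$ as in the statement.

In case (ii), every element of $K(f,q)$ has the same image $\bar q$ in $(X'/E)^2$. The canonical base $\bar f$ of $\operatorname{stp}(\bar q/f)$ is interalgebraic with $f$. Every element of $K(\bar f,\bar q)$ is conjugate to $\bar q$ over $\langle f\rangle$, and so lifts to $K(f,q)$. Hence $K(\bar f,\bar q)=\{\bar q\}$. ∎

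**Lemma 3.** *Let $Y$ be very ample and $r\in\{1,2\}$. There is $(p,\lambda,z)\in Y^r\times Y^m\times Y$, for some $m$, with $(p,\lambda)$ generic and $z\in\langle p\lambda\rangle\setminus\langle p\rangle$, such that:*

**(S)** *If $(p',\lambda,z)\equiv(p,\lambda,z)$ and $\lambda$ is generic over $pp'$, then $p'=p$.*

*Proof.* Let $r=2$, and take a pointed curve in $Y$ with $K(e,p)=\{p\}$ and $\dim e=k$. Choose $q_1,\dots,q_k$ so that $p,q_1,\dots,q_k$ are independent generic points of the curve. Any $k$ of these points form a generic tuple over which $e$ is algebraic. Let $z$ be the second coordinate of $q_k$, and let $\lambda$ list the other coordinates of the $q_i$.

In the situation of (S), choose $e'$ with $(p',\lambda,z,e')\equiv(p,\lambda,z,e)$. Both $e$ and $e'$ lie in $\langle pp'q_1\dots q_{k-1}\rangle$, and $q_k$ does not. So $q_k$ is generic on both curves, and $e'=e$. As $e\in\langle p\lambda\rangle$ is independent from $p'$ over $p$, Lemma 1 gives $p'=p$.

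For $r=1$, move the second coordinate of $p$ into $\lambda$. ∎

## 4. Specializations

From now on $X$ is not locally modular and has a geometry of order $N\ge8$.

By (A1), an irreducible closed set has Morley degree one, and its proper closed subsets have smaller dimension. For $S$ definable of dimension $d$, let $S^\flat$ be the union of the $d$-dimensional components of $\operatorname{cl}S$. Call $S$ *pure* if $S=S^\flat$.

For $n<N$, the operation $\flat$ on $X^n$ is definable in families. Indeed, let $S$ be closed. Replace it by the closure of the set of $q\in S$ that are not isolated in any fiber $S\cap\{x_I=q_I\}$ with $|I|<d$. By the dimension theorem no point of $S^\flat$ is lost, while every other component shrinks. After $d$ repetitions only $S^\flat$ remains. So $\operatorname{cl}$ and $\flat$ extend to sets definable in $X^*$, and first-order statements about them persist.

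Let $Y=X'/E$ be as in Lemma 2, taking $Y=X$ if $X$ is very ample. After deleting finitely many classes, $E=E^\flat\cap X'^2$.

Let $n\le N-2$ and let $S\subseteq X'^n$ be a preimage of a subset of $Y^n$. We claim that $\operatorname{cl}S\cap X'^n$ and $S^\flat\cap X'^n$ are also preimages. Let $q\in X'^n$ lie on a component $U$ of $\operatorname{cl}S$, and obtain $q'$ by replacing one coordinate with an equivalent element. By (A3) in $X^{n+2}$, the fiber product of $U$ and $E^\flat$ over that coordinate has a component of dimension at least $\dim U$ through the point given by $q,q'$. Near this point both its maps to $X^n$ are finite-to-one. So $q'$ lies on an irreducible subset of $\operatorname{cl}S$ of dimension $\dim U$, which proves the claim.

Give $Y^n$ the quotient topology for $n\le N-2$, and define $\flat$ through preimages. *These topologies will only be applied to tuples of length at most $N-2$.*

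Let $a$ be a tuple and $B$ a base. Choose a $B$-definable $S\ni a$ of dimension $\dim(a/B)$ and degree one, and put $\operatorname{loc}(a/B)=S^\flat$. This is the smallest closed $B$-definable set containing $a$. Write $a\to_B b$, and call $b$ a *specialization* of $a$, if $b\in\operatorname{loc}(a/B)$.

Specialization is transitive and is preserved by maps whose coordinates are projections or constants from $B$. It persists when $B$ is made smaller, and it is unaffected by extending $B$ independently of $a$. If $a\to_Bb$, then $b\equiv_Ba$ or $\dim(b/B)<\dim(a/B)$. In particular, a proper specialization of a tuple of dimension one lies in the base. If $a\to_Bb$ in $Y$, then every lift of $b$ to $X$ is a specialization of some lift of $a$.

**Lemma 4.** *The following hold in $Y$.*

(a) (Sections.) *If $a\to_Bb$ and $H$ is a $B$-definable hyperplane containing $b$ but not $a$, then $a\to_Bc\to_Bb$ for some $c\in H$ with $\dim(c/B)=\dim(a/B)-1$.*

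(b) (Slices.) *If $a\to_Bc$ and $c_i\notin B$, then some $a'\equiv_Ba$ has $a'_i=c_i$ and $a'\to c$ over $\langle Bc_i\rangle$.*

(c) (Going down.) *Let $\dim(w,s/B)\le1$ and $(w,s)\to_B(w^\circ,s^\circ)\in B$. Let $U\subseteq Y^k\times Y^l$ be $B$-definable and pure of dimension $k$, with $U(s^\circ)$ finite, and let $t^\circ\in U(s^\circ)$. If $|w|+2k+l\le N$, then $(w,s,t)\to_B(w^\circ,s^\circ,t^\circ)$ for some $t\in U(s)$.*

*Proof.* Lift to $X$. In (a), if $H$ is a diagonal, choose the lift of $b$ on the same diagonal.

A pure $d$-dimensional set with no component in a given hyperplane meets it in a pure set of dimension $d-1$, or not at all. This statement is first order, so it holds in $X^*$. Applying it to $\operatorname{loc}(a/B)$ and $H$ gives (a), and using $x_i=c_i$ gives (b).

For (c) we may assume $(w,s)\notin B$. The fiber product of $\operatorname{loc}(w,s/B)$ and $U$ over $s$ is cut out by $k$ diagonals in a pure set of dimension $k+1$ in $X^{|w|+2k+l}$. So it has no isolated points; this too is first order. By (a), $(w^\circ,s^\circ,t^\circ)$ is a specialization of a point $(w',s',t')$ of the fiber product of dimension one over $B$. Since $t^\circ$ is isolated in $U(s^\circ)$, we have $(w',s')\notin B$. Hence $(w',s')\equiv_B(w,s)$. ∎

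Going down produces some point that converges. We shall need to know that a prescribed point converges. The usual argument counts all points of a fiber at once, which we cannot yet do. The next lemma is a substitute.

**Lemma 5** (Going up). *Let $r\le2$, and let $T\subseteq Y^r\times Y\times Y$ be definable over a base $A$, with coordinates $(s,t,u)$. Let $T_1$ be its projection to $(s,t)$. Suppose that for $s$ generic over $A$ the fiber $T(s)$ is finite and nonempty, and that $t$ determines $u$ on it. Then there is a dense open $A$-definable $O\subseteq Y^r$, over which $T$ has finite fibers and $T_1$ is closed, with the following property.*

*Let $B\supseteq A$, let $(s,t,u),(s^\circ,t^\circ,u^\circ)\in T$ with $s^\circ\in O$, and let $|w|+r\le N-4$. If $\dim(w,s,t/B)\le1$ and $(w,s,t)\to_B(w^\circ,s^\circ,t^\circ)\in B$, then*
$$(w,s,t,u)\to_B(w^\circ,s^\circ,t^\circ,u^\circ).$$

*Proof.* Let $T_2$ be the projection to $(s,u)$, and put
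$$D_i=\{(s,y,y'):(s,y),(s,y')\in T_i,\ y\ne y'\}.$$
By (A1) we can choose $O$ so that the following hold over it. The hypothesis on $T(s)$ is true for every $s$, the sets $T_1,D_1,D_2$ are closed, and $T,T_2$ agree with pure sets of dimension $r$. Note that $s\in O$, since $s\to s^\circ$.

Going down along $T_2$ gives $u'\in T_2(s)$ with $(w,s,t,u')\to(w^\circ,s^\circ,t^\circ,u^\circ)$. This uses $|w|+2r+2\le N$ coordinates. Now drop $w$ and go down along $T$, using $2r+4\le8$ coordinates. We get $(t',u'')\in T(s)$ with
$$(s,t,u',t',u'')\to(s^\circ,t^\circ,u^\circ,t^\circ,u^\circ).$$
As the $D_i$ are closed over $O$, we must have $t'=t$ and $u''=u'$. So $(s,t,u')\in T$, and $u'=u$. ∎

## 5. Contraction

Fix $r\in\{1,2\}$. Choose a formula $z\in R_\lambda(u)$, with all sets $R_\lambda(u)$ finite, which for generic $(u,\lambda)$ isolates the type of Lemma 3. We record a consequence of (S).

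**(∗)** If $u$ is generic, $u\notin A$ for a base $A$, and $\lambda$ is generic over $Au$, then $R_\lambda(u)\cap\langle A\lambda\rangle=\varnothing$.

Otherwise an independent conjugate of $u$ over $\langle A\lambda\rangle$ would contradict (S).

Let $\bar\lambda=(\lambda_0,\dots,\lambda_r)$ be generic. Write $\bar z\in R_{\bar\lambda}(u)$ if $z_i\in R_{\lambda_i}(u)$ for all $i$. As $(u,\bar z)$ ranges over such pairs, form the following sets:
$$T=\{(z_1,z_0,u)\}\quad(r=1);$$
$$T=\{((z_1,z_2),z_0,u_1)\},\qquad T'=\{((z_1,u_1),z_0,u_2)\}\quad(r=2).$$
In each case call the first entry $s$. By (∗), if $u$ is generic over $\bar\lambda$, then $s$ is interalgebraic with $u$ over $\lambda_1,\dots,\lambda_r$. Conversely, if $s$ is generic over $\bar\lambda$, so is every $u$ giving rise to it. Two such $u$ with the same $z_0$ coincide by (S), since $\lambda_0$ is generic over both. So Lemma 5 applies and gives open sets $O$ and $O'$, which we take to be $\bar\lambda$-definable. Call $(u,\bar z)$ *regular* if $\bar z\in R_{\bar\lambda}(u)$ and the corresponding entries $s$ lie in $O$ and, for $r=2$, in $O'$.

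**Lemma 6.** *Let $(p,\bar z^\circ)$ be regular, let $B$ contain $\bar\lambda,p,\bar z^\circ,w^\circ$, and let $|w|+r\le N-4$. Suppose that $\dim(w,\bar z/B)\le1$ and $(w,\bar z)\to_B(w^\circ,\bar z^\circ)$.*

(a) *If $\bar z\in R_{\bar\lambda}(u)$, then $(w,u)\to_B(w^\circ,p)$ and $(u,\bar z)$ is regular.*

(b) *If $\bar z\in\operatorname{cl}T_1$, then $\bar z\in R_{\bar\lambda}(u)$ for some $u$.*

*Proof.* For (a), apply Lemma 5 to $T$. If $r=2$, then drop $z_2$ and apply it to $T'$. Regularity follows because $O$ and $O'$ are open. Part (b) holds because $T_1$ is closed over $O$. ∎

For generic $\lambda$, choose a dense open $\lambda$-definable $W_\lambda\subseteq Y^r$ over which $R_\lambda$ agrees with $R_\lambda^\flat$ and has fibers of constant size. Consider the following conditions on $p\in Y^r$, where $\bar\lambda$ is generic over $p$:

- $R_{\lambda_0}(p)$ is disjoint from $\langle p\rangle$;
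- $p\in W_{\lambda_0}$;
- $(p,\bar z)$ is regular for every $\bar z\in R_{\bar\lambda}(p)$.

They are definable, and they hold for generic $p$. So they hold on a dense open $X$-definable set $G_r\subseteq Y^r$. Put $Y_0=G_1$, a cofinite subset of $Y$.

To use Lemma 6 we need several values of $z$ to converge at the same time.

**Lemma 7.** *Let $|w|+r\le N-4$, $\dim(w/B)=1$ and $A=\langle Bw\rangle$. Let $\lambda$ be generic over $A$ and $z\in\langle A\lambda\rangle$. Suppose that $(w,z)\to(w^\circ,z^\circ)$ over $\langle B\lambda\rangle$, with $w^\circ\in B$. Then there are $\bar\lambda$ generic over $A$ and $\bar z,\bar z^\circ$ such that*
$$(\lambda_i,z_i)\equiv_A(\lambda,z),\qquad(\lambda_i,z_i^\circ)\equiv_B(\lambda,z^\circ)\qquad(0\le i\le r),$$
*and $(w,\bar z)\to(w^\circ,\bar z^\circ)$ over $\langle B\bar\lambda\rangle$.*

*Proof.* Duplicate the last entry $z$, and replace the coordinates of its parameter by new generic elements, one at a time. Doing this $r$ times proves the lemma.

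We describe one replacement. We have a base $B'\supseteq\langle B\lambda\rangle$ independent from $A$ over $B$, a tuple $y\in\langle AB'\rangle$ with $|y|\le r$, and a specialization $(w,y,z)\to_{B'}(w^\circ,y^\circ,z^\circ)$. Write $\lambda=(\kappa,\mu)$, where $\mu$ is the coordinate to be replaced.

Let $(\mu',z')$ be a conjugate of $(\mu,z)$ over $\langle A\kappa\rangle$, with $\mu'$ generic over $AB'$. Then $(\mu',z')\to(\mu,z)$ over $\langle AB'\rangle$. So over $B'$,
$$(w,y,\mu',z')\to(w,y,\mu,z)\to(w^\circ,y^\circ,\mu,z^\circ).$$
The first tuple has dimension $2$ and length at most $N-2$. Cut by a hyperplane $x_i=w_i^\circ$ with $w_i\notin B$. Lemma 4(a) gives a tuple of dimension $1$ between the first and the last. Its $(w,y)$-part is a proper specialization of $(w,y)$, so the tuple has the form $(w^\circ,y^\circ,\nu,\zeta)$.

Over $\langle B\kappa\rangle$, the tuple $(w^\circ,\nu,\zeta)$ is a proper specialization of $(w,\mu',z')$. Hence $\dim(\nu,\zeta/B\kappa)\le1$. It specializes further to $(w^\circ,\mu,z^\circ)$, which has dimension $1$. Therefore $(\nu,\zeta)\equiv(\mu,z^\circ)$ over $\langle B\kappa\rangle$. In particular $\zeta\in\langle B\kappa\nu\rangle$, so $\nu\notin B'$. By Lemma 4(b), after conjugating $(\nu,\zeta)$ over $B'$, we have $\nu=\mu'$ and $(w,y,z')\to(w^\circ,y^\circ,\zeta)$ over $\langle B'\mu'\rangle$. ∎

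**Proposition 1.** *Let $\dim(w,u/B)=1$, with $w\notin B$ and $u\in G_r$. Let $\lambda$ be generic over $Bw$, let $w^\circ\in B$, and let $|w|+r\le N-4$.*

(a) *Let $p\in G_r$ lie in $B$. Then $(w,u)\to_B(w^\circ,p)$ if and only if $(w,z)\to(w^\circ,z^\circ)$ over $\langle B\lambda\rangle$ for some $z\in R_\lambda(u)$ and $z^\circ\in R_\lambda(p)$. The "only if" part also holds when $|w|+r=N-3$.*

(b) *Suppose that $B=\langle B_0w^\circ\rangle$ has dimension $1$ over a base $B_0$. Let $q\in G_r$ and $w^{\circ\circ}$ lie in $B_0$. Suppose that*
$$(w,z)\to_{\langle B\lambda\rangle}(w^\circ,z^\circ)\to_{\langle B_0\lambda\rangle}(w^{\circ\circ},z^{\circ\circ}),$$
*with $z\in R_\lambda(u)$ and $z^{\circ\circ}\in R_\lambda(q)$. Then $z^\circ\in R_\lambda(p)$ for some $p\in G_r$ lying in $B$, and*
$$(w,u)\to_B(w^\circ,p)\to_{B_0}(w^{\circ\circ},q).$$

*Proof.* (a) For "only if", go down along $R_\lambda^\flat$. For "if", apply Lemma 7. The pair $(p,\bar z^\circ)$ is regular because $p\in G_r$. Lemma 6(a) gives the specialization over $\langle B\bar\lambda\rangle$, and hence over $B$.

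(b) Apply Lemma 7 to each of the two specializations. Both applications produce $r+1$ independent realizations of $\operatorname{tp}(\lambda,z^\circ/B)$, which by stationarity we may take to be the same. Thus
$$(w,\bar z)\to_{\langle B\bar\lambda\rangle}(w^\circ,\bar z^\circ)\to_{\langle B_0\bar\lambda\rangle}(w^{\circ\circ},\bar z^{\circ\circ}),$$
where $\bar z\in R_{\bar\lambda}(u)$ and $(q,\bar z^{\circ\circ})$ is regular. Since $\bar z^\circ\in\operatorname{cl}T_1$, Lemma 6(b) gives $p$ with $\bar z^\circ\in R_{\bar\lambda}(p)$.

By Lemma 6(a), $(w^\circ,p)\to_{B_0}(w^{\circ\circ},q)$ and $(p,\bar z^\circ)$ is regular. So $p\in\langle B\bar\lambda\rangle$, and $p\in G_r$ because $G_r$ is open. A second use of Lemma 6(a) gives $(w,u)\to_B(w^\circ,p)$. This specialization is proper, so $p\in B$. Finally $z^\circ\in R_\lambda(p)$, since $(\lambda,z^\circ)\equiv_B(\lambda_0,z_0^\circ)$. ∎

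The set $G_2$ need not contain $Y_0^2$, so we move each coordinate before contracting. For $\lambda=(\lambda',\lambda'',\lambda''')$, let
$$Q_\lambda(u_1,u_2)=\bigcup\{R_{\lambda'''}(z_1,z_2):z_1\in R_{\lambda'}(u_1),\ z_2\in R_{\lambda''}(u_2)\}.$$
If $u\in Y_0^2$ and $\lambda$ is generic over $u$, then the pairs $(z_1,z_2)$ are generic, and so lie in $G_2$. The *contraction* $Q$ has three properties.

- **(Q1)** If $u\in Y_0^2$ and $\lambda$ is generic over $Bu$, then $Q_\lambda(u)$ is a finite nonempty subset of $Y_0$. If $u\notin B$, it is disjoint from $\langle B\lambda\rangle$.
- **(Q2)** Proposition 1 holds for $Q$, with $r=2$ and with $Y_0^2$ in place of $G_r$.
- **(Q3)** If $u,u'\in Y_0^2$, $\lambda$ is generic over $uu'$, and $Q_\lambda(u)$ meets $Q_\lambda(u')$, then $u=u'$.

Property (Q1) follows from (∗). For (Q2), apply Proposition 1 to the three moves in turn, in reverse order for (b), and include the idle coordinate in $w$. Its limit lies in the required base because the specialization is proper. For (Q3), apply (Q2) with $B=\langle uu'\rangle$ and $w$ a generic element.

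For $u\in Y_0^n$, let $\Phi_\lambda(u)$ be the set obtained by contracting the first two coordinates repeatedly, with independent parameters, until one is left. Then (Q1) also holds for $\Phi$.

## 6. Curves and surfaces in higher powers

In this section and the next, the points considered have coordinates in $Y_0$ and may have any length.

Let $\dim(u/B)\le1$, and call a coordinate of $u$ *moving* if it is not in $B$. We define $u\rightsquigarrow_Bp$ by induction on the number of moving coordinates. The other coordinates must equal the corresponding coordinates of $p$, and are then ignored. With at most four moving coordinates, $\rightsquigarrow$ is $\to$. With more, write the tuple as $(w,v)$, where $v$ is a pair of moving coordinates, and put
$$(w,v)\rightsquigarrow_B(w^\circ,p)\iff(w,z)\rightsquigarrow_{\langle B\lambda\rangle}(w^\circ,z^\circ)\ \text{ for some }z\in Q_\lambda(v),\ z^\circ\in Q_\lambda(p).\tag{C}$$
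Here $\lambda$ is generic over $B,w,v,w^\circ,p$.

By (Q1), contraction lowers the number of moving coordinates by one. By induction, the relation depends only on $\operatorname{tp}(w,v/B)$ and is unaffected by independent extension of $B$. In particular, we may always assume that the target lies in the base.

With three or four moving coordinates, (C) holds by (Q2). With five or more, two disjoint pairs define the same relation, since by induction contracting either is equivalent to contracting both. Any two pairs in a set of at least five elements are joined by a chain in which consecutive pairs are disjoint. So the definition does not depend on the pair.

**Lemma 8.**

(a) *The relation $\rightsquigarrow_B$ is preserved by maps whose coordinates are projections or constants from $B$. If $u\rightsquigarrow_Bp$ and $u_i=u_j$, then $p_i=p_j$.*

(b) *(C) holds for every pair $v$, provided that $w\notin B$. Proposition 1(b) holds for $Q$ and $\rightsquigarrow$, with no bound on $|w|$.*

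(c) *If $u\rightsquigarrow_Bp$, then $p\in B$ or $p\equiv_Bu$. If $p\equiv_Bu$, then $u\rightsquigarrow_Bp$.*

(d) *For $S$ definable over $B$ with $\dim S\le1$, let $\operatorname{Lim}S$ be the set of $p$ such that $u\rightsquigarrow_Bp$ for some $u\in S$ not in $B$. This set is definable, uniformly in families, and differs from $S$ by a finite set.*

(e) *Let $(w,u)\rightsquigarrow_B(w^\circ,p)\in B$, let $\lambda\in B$ be generic over $p$, and let $z\in\Phi_\lambda(u)$. Then $(w,u,z)\rightsquigarrow_B(w^\circ,p,z^\circ)$ for some $z^\circ\in\Phi_\lambda(p)$.*

*Proof.* (a) It suffices to treat the deletion or duplication of one coordinate. Contract the other coordinates on both sides until at most four moving coordinates remain.

(b) For (C), contract $w$ on both sides until it has at most two moving coordinates, and use (Q2). For the second assertion, keep only a moving coordinate of $w$ and a coordinate whose limit is not in $B_0$. Then (Q2) gives $p\in B$ with $z^\circ\in Q_\lambda(p)$, and (C) gives both specializations.

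(c) The second assertion follows by induction from (C). For the first, we may assume that there are at least five moving coordinates and that some $p_i\notin B$. By (a), $p\in\langle Bp_i\rangle$. Write $u=(w,v)$ and $p=(w^\circ,v^\circ)$, with the $i$th coordinate in $w$, and contract $v$. By induction $(w^\circ,z^\circ)\equiv(w,z)$ over $\langle B\lambda\rangle$. So there is $v'\in\langle Bw^\circ\rangle$ with $(w^\circ,v')\equiv_Bu$ and $z^\circ\in Q_\lambda(v')$. By (Q3), $v'=v^\circ$.

(d) For $n\le4$, use $\flat$. For larger $n$, split $S$ so that some coordinate, say the first, is finite-to-one on it. Then (C), applied to the last two coordinates, expresses $\operatorname{Lim}S$ through $\operatorname{Lim}$ of a family in $Y_0^{n-1}$. The only other ingredient is the quantifier "for generic $\lambda$", which is definable. The last assertion follows from (c) and compactness.

(e) It suffices to prove this for one move $R_\lambda$, with $p\in G_r$ and $u\notin B$. Given $z^\circ\in R_\lambda(p)$, contract $w$ to one coordinate, go down along $R_\lambda^\flat$, and undo the contraction by (C). This gives $z'\in R_\lambda(u)$ with $(w,u,z')\rightsquigarrow(w^\circ,p,z^\circ)$. Do this for each $z^\circ$ in turn, adding $z'$ to $w$ every time. By (a) the resulting elements $z'$ are distinct. As $u$ and $p$ both lie in $W_\lambda$, they exhaust $R_\lambda(u)$. ∎

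Now let $a$ have any dimension. Write $a\succ_Bb$ if there are a base $B'\supseteq\langle Bb\rangle$ and $a'\equiv_Ba$ such that $\dim(a'/B')\le1$ and $a'\rightsquigarrow_{B'}b$. This is a relation between types over $B$, and it persists when $B$ is made smaller. The next lemma is the dimension theorem for surfaces.

**Lemma 9.** *Let $\dim(a/B)=2$ and $\dim(c/B)=1$, with $a\succ_Bc$ and $c\rightsquigarrow_Bq\in B$. Let $H$ be a $B$-definable hyperplane containing $q$ but not $a$. Then there are $b\in H$, an index $j$ with $b_j\notin B$, and $a'\equiv_Ba$ with $a'_j=b_j$, such that*
$$a'\succ_{\langle Bb_j\rangle}b\qquad\text{and}\qquad b\succ_Bq.$$

*Proof.* Assume that $a$ itself witnesses $a\succ_Bc$, and take $\lambda,\nu$ generic over everything. Put $\hat B=\langle B\lambda\nu\rangle$. Choose $y\in\Phi_\lambda(a)$ and $z\in\Phi_\nu(a)$, and let $h$ be the one or two coordinates of $a$ occurring in the equation of $H$.

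By (Q1), $(h,y,z)$ has dimension $2$ over $\hat B$. Apply Lemma 8(e), first along $a\rightsquigarrow c$ and then along $c\rightsquigarrow q$. We get $(h,y,z)\to_{\hat B}(h_q,y_q,z_q)$, where $h_q$ is part of $q$, $y_q\in\Phi_\lambda(q)$ and $z_q\in\Phi_\nu(q)$. By Lemma 4(a) there is a tuple $(h^\circ,y^\circ,z^\circ)$ of dimension $1$ between them, with $h^\circ$ satisfying the equation of $H$.

After exchanging $(\lambda,y)$ with $(\nu,z)$ if necessary, some coordinate $\omega$ of $w^\circ=(h^\circ,y^\circ)$ is not in $\hat B$. By Lemma 4(b), after conjugating $(a,y,z)$ over $\hat B$, the corresponding coordinate of $w=(h,y)$ equals $\omega$, and $(w,z)\to(w^\circ,z^\circ)$ over $\langle\hat B\omega\rangle$.

Put $B_0=\langle B\lambda\rangle$ and $B_1=\langle B_0\omega\rangle$. Then $\dim(a/B_1)=1$ and $\nu$ is generic over $B_1a$. Since $a\notin H$, the specialization $w\to_{B_1}w^\circ$ is proper, so $w\notin B_1$ and $w^\circ\in B_1$. Undo the contractions in $\Phi_\nu$ one at a time, using the second part of Lemma 8(b). We obtain $b\in B_1$ with
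$$(w,a)\rightsquigarrow_{B_1}(w^\circ,b)\rightsquigarrow_{B_0}(h_q,y_q,q).$$
By Lemma 8(a), $h^\circ$ is part of $b$, so $b\in H$.

Suppose that $b\in B_0$. Then $b=q$, and Lemma 8(a),(e) give $y^\circ\in\Phi_\lambda(q)\subseteq B_0$. So $w^\circ\in B_0$, contrary to the choice of $\omega$. Hence some $b_j\notin B_0$, and $B_1=\langle B_0b_j\rangle$.

It remains to hold the $j$th coordinate fixed. Choose $k$ with $a_k\notin\langle B_0a_j\rangle$. By Lemma 8(e), $(a_j,a_k,z)\to_{\hat B}(b_j,b_k,z_b)$ for some $z_b\in\Phi_\nu(b)$. Lemma 4(b) gives a conjugate $(a',z')$ of $(a,z)$ over $\hat B$ with $a'_j=b_j$ and $(a'_k,z')\to(b_k,z_b)$ over $\langle B_1\nu\rangle$. Undoing $\Phi_\nu$ by (C) gives $a'\rightsquigarrow_{B_1}b$. ∎

**Lemma 10.** *Let $B\subseteq B'$, $\dim(a/B)\ge2$, $\dim(a/B')=1$ and $a\rightsquigarrow_{B'}q\in B'$. Let $H$ be a $B'$-definable hyperplane containing $q$ but not $a$. Then there are $b\in H$, an index $j$ with $b_j\notin B'$, and $a'\equiv_Ba$ with $a'_j=b_j$, such that $a'\succ_{\langle Bb_j\rangle}b$ and $b\succ_{B'}q$.*

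*Proof.* Choose a subtuple $s$ of $a$ with $s\notin B'$ and $\dim(a/Bs)=1$. Let $\tilde a$ be a conjugate of $a$ over $\langle Bs\rangle$, independent from $B'a$ over that base. Then $\dim(\tilde a/B')=2$. By Lemma 8(c), $\tilde a\rightsquigarrow a$ over $\langle B'a\rangle$; in particular $\tilde a\notin H$. Apply Lemma 9 over $B'$ to $\tilde a,a,q$. ∎

## 7. The Zariski geometry

Let $\Rightarrow_B$ be the transitive closure of $\succ_B$. By Lemma 8(a) it is preserved by coordinate maps, and $B$-definable hyperplanes are closed under it.

**Proposition 2.** *Let $a\Rightarrow_Bq$ and $d=\dim(a/B)$.*

(a) *If $q_i\notin B$, then some $a'\equiv_Ba$ has $a'_i=q_i$ and $a'\Rightarrow q$ over $\langle Bq_i\rangle$.*

(b) *$\dim(q/B)\le d$, with equality only if $q\equiv_Ba$.*

(c) *If $H$ is a $B$-definable hyperplane containing $q$ but not $a$, then $a\Rightarrow_Bb\Rightarrow_Bq$ for some $b\in H$ with $\dim(b/B)=d-1$.*

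*Proof.* We use induction on $d$. For $d\le1$, the relation $\Rightarrow_B$ is $\rightsquigarrow_B$, and everything follows from Lemma 8(c). So let $d\ge2$.

First consider a single step, $a\rightsquigarrow_{B'}q\in B'$. If $a_i=q_i$, then (a) is clear. Otherwise apply Lemma 10 to the hyperplane $x_i=q_i$. Since $b_j\notin B'$ and $q_i\notin B$, we have $q_i\notin\langle Bb_j\rangle$. Since $\dim(a'/Bb_j)=d-1$, induction gives a conjugate $a''$ of $a'$ with $a''_i=q_i$ and $a''\Rightarrow b$ over $\langle Bb_jq_i\rangle$. So $a''\Rightarrow b\succ q$ over $\langle Bq_i\rangle$, which proves (a).

Part (b) for a single step is trivial if $q\in B$. Otherwise it follows from (a) and induction over $\langle Bq_i\rangle$. For chains, (b) is now immediate, and (a) follows by treating the steps from last to first.

For (c), it suffices to find $b\in H$, not in $B$, with $a\Rightarrow_Bb\Rightarrow_Bq$. Indeed, choose $b_j\notin B$ and use (a) to get $a'\Rightarrow b$ over $\langle Bb_j\rangle$ with $a'_j=b_j$. Induction over this base gives a point of $H$ between $a'$ and $b$, of dimension $d-2$. Its $j$th coordinate is $b_j$, so it has dimension $d-1$ over $B$.

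Take a chain from $a$ to $q$. We may assume that all its members in $H$ lie in $B$; in particular $q\in B$. Let $a^*$ be the last member of dimension at least $2$, and let $c$ be the next member. If $c\in B$, then $c=q$, and Lemma 10 provides $b$.

Otherwise $\dim(c/B)=1$ and $c\rightsquigarrow_Bq$. Let $a^*$ and $B'$ witness $a^*\succ_Bc$. Choose a base $B''\supseteq B$ with $c\notin B''$ and $B'=\langle B''c\rangle$. Then $\dim(a^*/B'')\le2$. Equality holds, since otherwise (b) would give $a^*\equiv_{B''}c$. Now Lemma 9 over $B''$ provides $b$. ∎

For $S\subseteq Y_0^n$ definable over $B$ with $\dim S\le d$, put
$$S^{[d]}=\{q:a\Rightarrow_Bq\text{ for some }a\in S\text{ with }\dim(a/B)=d\}.$$

**Proposition 3.** *The set $S^{[d]}$ is independent of $B$ and is definable, uniformly in families.*

*Proof.* We use induction on $d$; clearly $S^{[0]}=S$. After splitting $S$, we may assume that the fibers of its first coordinate have dimension less than $d$. Then every $a\in S$ of dimension $d$ has $a_1\notin B$.

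For $I\subseteq\{2,\dots,n\}$ with $|I|=d-1$, let $S_I$ be the part of $S$ where the projection to $(x_1,x_I)$ has finite fibers. Put
$$D=\bigcup_I\bigcup_t\operatorname{Lim}\bigl(S_I\cap\{x_I=t\}\bigr),\qquad D_\tau=D\cap\{x_1=\tau\}.$$
By Lemma 8(d), $D$ is uniformly definable and $\dim D_\tau\le d-1$. We claim that if $\dim(b/Bb_1)=d-1$, then $b\in D$ if and only if $b\in S^{[d]}$.

Suppose that $b$ lies in the part of $D$ indexed by $I$. Then $b\in\langle Bb_1b_I\rangle$, so $b_I$ is generic over $B$. Hence the point of $S_I$ that specializes to $b$ has dimension $d$ over $B$, and $b\in S^{[d]}$.

Conversely, let $a\Rightarrow_Bb$ with $a\in S$ of dimension $d$. Choose $I$ so that $b_I$ is a basis of $b$ over $\langle Bb_1\rangle$. By Proposition 2(a) we may assume that $a_I=b_I$ and $a\rightsquigarrow b$ over $\langle Bb_I\rangle$. If $a_1\in\langle Bb_I\rangle$, then $a_1=b_1$, which forces $a_1\in B$. This is false, so $a\in S_I$ and $b\in D$. The claim is proved.

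It follows that $q\in S^{[d]}$ if and only if $q\in(D_{q_1})^{[d-1]}$. For the nontrivial direction, use Proposition 2(c) with the hyperplane $x_1=q_1$ when $q_1\in B$, and Proposition 2(a) when $q_1\notin B$. This completes the induction. ∎

Call an $X$-definable subset of $Y_0^n$ *closed* if it is closed under $\Rightarrow_X$.

**Proposition 4.** *These sets make $Y_0$ a Zariski geometry whose constructible sets are the definable sets.*

*Proof.* Given $a$, call $\{q:a\Rightarrow_Xq\}$ a *basic* set. It is definable by Proposition 3, and it is closed. By Proposition 2(b), it has dimension $\dim a$ and its proper closed subsets have smaller dimension.

By induction on dimension, every definable set $S$ lies in a smallest closed set, which is a finite union of basic sets and exceeds $S$ by a set of smaller dimension. So the closed sets form a Noetherian topology, the basic sets are its irreducible closed sets, and the constructible sets are the definable ones. This also gives (Z1).

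Axiom (Z0) follows from Lemma 8(a). Axiom (Z2) follows from strong minimality and the irreducibility of $X$. Proposition 2(c), applied to hyperplanes $x_i=c$, shows that the Noetherian dimension is Morley rank. Applied to diagonals, it gives (Z3). ∎

*Proof of Theorem 2.* The set $Y_0$ is very ample, being cofinite in $Y$. By Proposition 4 and the Fact, it is a smooth curve over an algebraically closed field, with its constructible sets. Take the quotient map onto $Y_0$. ∎

## 8. The remaining points

Now let $X$ be very ample, so that $Y=X$. Write $X_0$ for $Y_0$, and identify it with a smooth curve over $F$. After removing a point we may assume that $X_0$ is affine. Let $\bar C$ be its smooth completion, and write $\to^Z$ for Zariski specialization in powers of $\bar C$.

Both $\operatorname{Lim}$ and Zariski closure are definable in families. So $\rightsquigarrow$ and $\to^Z$ agree on $X_0$ over every base. By (Q2), (C) and induction on length, we get:

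**(†)** For tuples from $X_0$ of dimension at most one, $\to$ implies $\to^Z$ in length at most $N-3$. The two are equivalent in length at most $N-4$.

Since $\bar C$ is complete, a proper Zariski specialization of part of a one-dimensional tuple extends to the whole tuple, in finitely many ways. Below, bases are enlarged without comment, always independently of the tuples at hand. Fix a nonconstant regular function $\rho$ on $X_0$ with a zero $b\in X_0$.

**1. Curves through a point.** *Let $a\in X\setminus X_0$, and let $g:\bar C\to\mathbf P^1$ be nonconstant. Over some base there are nonalgebraic $x,y$ and a constant $\alpha\ne0$ such that $\rho(y)=\alpha g(x)^{\pm1}$ and $(x,y)\to(a,y^\circ)$, with $y^\circ\in X_0$ in the base.*

This is a form of the cone argument for the completeness of $\mathbf P^1$; compare [Z, Chapter 4]. Let $x$ be generic over $B$. Let $(s,t)$ be generic over $Bx$ on a component of the curve $\rho(t)=g(x)\rho(s)$ through $(b,b)$. By (†),
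$$(x,s,t)\to_B(x,b,b)\to_B(a,b,b).$$
Lemma 4(a) gives a tuple $(a,s^\circ,t^\circ)$ of dimension one between the first and the last, and $s^\circ,t^\circ\in X_0$. One of $s^\circ,t^\circ$ is not in $B$. Hold that coordinate fixed by Lemma 4(b), and let $y$ be the other.

**2. The place of a point.** *For $a\in X\setminus X_0$ there is $c(a)\in\bar C(F)$ such that, over every base, a specialization of curves $(x,y)\to(a,y^\circ)$ with $x$ nonalgebraic and $y^\circ\in X_0$ implies $(x,y)\to^Z(c(a),y^\circ)$.*

By step 1 and (A2), there is such a specialization $(x,y_0)\to(a,y_0^\circ)$ over $X$ with $y_0$ nonalgebraic. Let $P\subseteq\bar C(F)$ be the finite set of $c$ with $(x,y_0)\to^Z(c,y_0^\circ)$. Suppose that each $c\in P$ fails, as witnessed by $(x,y_c)\to(a,y_c^\circ)$ over a common base.

Starting from $(x,y_0)$, adjoin a conjugate of each $y_c$ in turn by going down over $x$. After the first, contract each new element with the previous last coordinate, using (Q2). No contraction is applied to a tuple of length more than four. We end with $(x,y_0,z)\to(a,y_0^\circ,z^\circ)$.

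Drop $x$ and undo the contractions by (C). This gives $(y_0,(y_c)_c)\to^Z(y_0^\circ,(y_c^\circ)_c)$. Extend this specialization to $x$. The limit of $x$ is some $c\in P$, contradicting the choice of $y_c$.

Put $c(a)=a$ for $a\in X_0$. In step 1 we now know that $\rho(y^\circ)=\alpha g(c(a))^{\pm1}$.

**3. Comparison.** *Let $u\in X^n$, with $n\le N-4$, have dimension one over $B$ and no coordinate in $B$. For $p\in X^n$ in $B$, we have $u\to_Bp$ if and only if $u\to^Z_Bc(p)$.*

Suppose that $u\to p$. Adjoin a nonalgebraic $y_0$ with $(u,y_0)\to(p,y_0^\circ)$ and $y_0^\circ\in X_0$. If $p_1\in X_0$, take $y_0=u_1$; otherwise use step 1 and go down. The Zariski specialization $y_0\to y_0^\circ$ has finitely many extensions to $u$.

For each $i$ with $p_i\notin X_0$, choose $g_i$ separating $c(p_i)$ from the other limits of $u_i$ under these extensions. Go down along the curve given by step 1 for $p_i$ and $g_i$, and replace $u_i$ by the resulting $y_i$. For the other $i$ put $y_i=u_i$.

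The specialization of $(y_0,\dots,y_n)$ so obtained takes place in $X_0^{n+1}$, so it is a Zariski specialization by (†). Extend it to $u$. For $p_i\notin X_0$, the limit of $u_i$ has the same image under $g_i$ as $c(p_i)$, and so equals $c(p_i)$. Thus $u\to^Zc(p)$.

For the converse, use induction on the number of coordinates of $p$ outside $X_0$. If there are none, use (†). The case $n=1$ holds because $X$ is irreducible. Otherwise write $u=(w,x)$ and $p=(w^\circ,a)$, with $a\notin X_0$. Choose $g$ unramified at $c(a)$ and separating $c(a)$ from the other limits of $x$ over $w\to^Zc(w^\circ)$. Let $\Gamma\ni(a,y^\circ)$ be the curve given by step 1 for $a$ and $g$.

Going down in $\bar C$, choose $y$ with $\rho(y)=\alpha g(x)^{\pm1}$ and $(w,y)\to^Z(c(w^\circ),y^\circ)$. By induction $(w,y)\to(w^\circ,y^\circ)$. Going down along $\Gamma$ gives $x'$ with $g(x')=g(x)$ and $(w,x')\to(w^\circ,a)$.

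By the direction already proved, $(w,x')\to^Z(c(w^\circ),c(a))$. Extend this to $x$. By the choice of $g$, the limit of $x$ is also $c(a)$. As $g$ is unramified there, $x=x'$. Hence $u\to p$.

**4. Proof of Theorem 1.** If $c(a)=c(a')$, then step 3 gives $(x,x)\to(a,a')$ for generic $x$, so $a=a'$. Thus $c$ identifies $X$ with an open subset $C$ of $\bar C$, which is a smooth curve. Since $X\setminus X_0$ is finite, the definable subsets of $X^n$ are the constructible subsets of $C^n$ for every $n$.

Let $n\le N-4$. By step 3 and the injectivity of $c$, the two topologies on $X^n$ have the same specializations of curves over every base. In either topology, Lemma 4(a) factors a specialization to a point of the base into steps that lower the dimension by one. By Lemma 4(b), each step is a specialization of a curve over a larger base. So in either topology a definable set is closed exactly when it is closed under specializations of curves. The two topologies therefore coincide. ∎

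**5. Proof of Theorem 3.** The family of lines $y=ax+b$ makes $X$ very ample. By Theorem 1, $X$ with its definable sets is a curve over an algebraically closed field $F$ with its constructible sets. An infinite field definable in $F$ is definably isomorphic to $F$ [Po, Theorem 4.15]. This isomorphism carries the definable subsets of $X^n$ to the constructible subsets of $F^n$. ∎
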